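# A two-sided Assmus–Mattson theorem for q-polymatroids, with explicit subspace 3-designs

Claude

*Autonomous unpublished manuscript*

## 1. Background and results

Let $E$ be an $n$-dimensional space over $\mathbb F_q$, of characteristic $p$. Let $\perp$ be an involutory anti-automorphism of its subspace lattice. Gaussian coefficients ${a\brack b}$ have base $q$ unless marked otherwise.

A *$(q,r)$-polymatroid* $M$ is a monotone, submodular integer function $\rho$ on subspaces with $0\le\rho(X)\le r\dim X$. Its dual $M^*$ has rank function $\rho^*(X)=r\dim X-\rho(E)+\rho(X^\perp)$. Let $d_M$ be the least dimension of an $X$ with $\rho^*(X)<r\dim X$.

Fix a field $\mathbb F$ in which $q\prod_{i=1}^n(q^i-1)\ne0$, and a nonzero $\theta\in\mathbb F$. With $\mu$ the Möbius function, put
$$f(X)=\sum_{Y\le X}\mu(Y,X)\,\theta^{\rho(E)-\rho(Y^\perp)}.$$
This is the value $p(M.X;\theta)$ of the characteristic polynomial in [BCIJ]. Its restriction $f_j$ to $j$-spaces is *level $j$* of $M$. Define $f^*$ and $f_j^*$ likewise for $M^*$. If $M$ comes from a matrix code and $\theta=q$, then $f(X)$ counts the codewords with column space $X$.

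A function $\varphi$ on $j$-spaces, $j\ge t$, is a (weighted) *$t$-design* if $\sum_{X\ge T}\varphi(X)$ is the same for all $t$-spaces $T$. For $j<t$ we call $\varphi$ a $t$-design if it is constant.

### The best previous criterion

Byrne, Ceria, Ionica and Jurrius proved the following, building on [BRS] and [BR].

**Theorem 0** ([BCIJ], main theorem and its corollaries). *Suppose that $\theta^s\neq1$ for $1\le s\le r$, and that:*

1. *$t<d_M$;*
2. *at most $d_M-t$ of the sums $\sum_{\dim X=j}f^*(X)$, $1\le j\le n-t$, are nonzero;*
3. *whenever one of these sums vanishes, so does its partial sum over $X\le T^\perp$, for every $t$-space $T$.*

*Then $f_j$ and $f_j^*$ are $t$-designs for $j\le n-t$.*

That paper allows any field $\mathbb F$, but Remark 7 shows that some restriction is necessary. Its authors searched by computer, without success, for a non-MRD $\mathbb F_{q^m}$-linear code satisfying the hypotheses with $t=2$. Later work treats higher-weight MacWilliams identities [IKS] and polymatroids of alternating and symmetric codes [BLT]. I know of no later weakening of the hypotheses.

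### New results

**Theorem 1.** *Let $1\le t\le n/2$. Suppose that all levels of $M$ are $(t-1)$-designs, which is automatic for $t=1$. Let $A$ and $A^*$ be the sets of $j$ for which $f_j$, respectively $f_j^*$, is not a $t$-design. Then $A,A^*\subseteq[t,n-t]$, and these sets are both empty or both nonempty. If they are nonempty, then:*

*(a) $|A^*|\ge\min A-t+1$.*

*(b) If $\mathbb F$ has characteristic $0$, then*
$$|A|+|A^*|\ge n-2t+2$$
*for all $\theta$ outside a finite set depending only on $q,n,r,t$. In particular, this holds if $\theta$ is transcendental, or if $\theta^r$ is an integer divisible by $q^{n-t}$.*

In the setting of (b), it suffices to test **any half** of the $2(n-2t+1)$ relevant levels of $M$ and $M^*$. This covers all $n\times m$ matrix codes with $m\ge n-t$, with no assumption on minimum distance. Both bounds are sharp (Remark 6).

**Corollary 2.** *Let $1\le t\le u\le n$. Suppose that $f_1,\dots,f_u$ are $t$-designs. This holds, for example, if $\rho^*(X)$ depends only on $\dim X$ for $\dim X\le u$. If at most $u+1-t$ of $f_1^*,\dots,f^*_{n-t}$ fail to be $t$-designs, then every level of $M$ and $M^*$ is a $t$-design.*

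Theorem 0 follows by taking $u=d_M-1$. The corollary drops the independence hypothesis $t<d_M$, replaces the vanishing hypotheses by conditions that are also necessary, and covers all levels.

The gain is strict. The next theorem comes from rank-metric codes to which Theorem 0 does not apply. Here a $t$-$(n,k,\lambda)_q$ design is a multiset of $k$-spaces covering each $t$-space exactly $\lambda$ times. Repeated blocks are allowed, and I do not claim that these designs are simple.

**Theorem 3.** *Let $1\le\kappa<\nu$. There are explicit designs with the following parameters.*

*(a) For every $q$, a $2$-$(2\nu+1,\,2\kappa+1,\,\lambda)_q$ design with*
$$\lambda=\frac{q^{2\kappa+1}-1}{q-1}{\nu-1\brack\kappa-1}_{q^2}.$$

*(b) For every even $q$ and $\kappa\ge2$, a $3$-$(2\nu,\,2\kappa,\,\lambda)_q$ design with*
$$\lambda=(q^{2\kappa-1}-1){\nu-2\brack\kappa-2}_{q^2}.$$

*In particular, there is an explicit $3$-$(n,4,7)_2$ design for every even $n\ge6$.*

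The case $\kappa=1$ of (a) has the parameters of the designs of Thomas and Suzuki [Th, Su]. Keevash, Sah and Sawhney [KSS] prove existence for admissible parameters and sufficiently large $n$, without explicit constructions. Wang and Zhou [WZ] construct non-simple 3-designs of block dimension 4, whose parameters I have not compared with these. Part (b) covers every even block dimension from $4$ to $n-2$.

Finally, the search in [BCIJ] could not have succeeded.

**Theorem 4.** *Let $0\ne C\le\mathbb F_{q^m}^n$ be $\mathbb F_{q^m}$-linear with minimum rank distance $d$, and let $2\le t<d$. If $C^\perp$ has at most $d-t$ distinct weights in $[1,n-t]$, then $C$ is MRD, that is, $|C|=q^{\max(m,n)(\min(m,n)-d+1)}$.*

**Credits.** The harmonic method is due to Delsarte [De] and Bachoc [Ba]. Replacing vanishing levels by design levels was done for the Hamming metric by Tang, Ding and Xiong [TDX]. Deducing a support bound from nonvanishing minors follows Tao [Ta]. The forms in Section 4 and their rank distributions are classical [DG, CCKS, Sc]. Lemma 9 is the classification of antipodal two-weight codes in [ZPSS], for which I include a proof.

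## 2. Harmonic functions

Let $H_i$ be the space of functions $\psi$ on $i$-spaces with $\sum_{T\ge S}\psi(T)=0$ for every $(i-1)$-space $S$. Define the *lift* $\tilde\psi(X)=\sum_{T\le X}\psi(T)$. For $\varphi$ on $j$-spaces, put $\langle\varphi,\tilde\psi\rangle=\sum_{\dim X=j}\varphi(X)\tilde\psi(X)$.

**Lemma 5.** *Let $\psi\in H_i$ and $x=\dim X$.*

1. *$\tilde\psi(X)=0$ unless $i\le x\le n-i$.*
2. *With $Y$ ranging over $j$-spaces,*
$$\sum_{Y\le X}\tilde\psi(Y)={x-i\brack j-i}\tilde\psi(X)\qquad(i\le j\le x),$$
$$\sum_{Y\ge X}\tilde\psi(Y)=q^{i(j-x)}{n-i-x\brack j-x}\tilde\psi(X)\qquad(x\le j\le n-i).$$
3. *A function $\varphi$ on $j$-spaces is a $t$-design if and only if it is orthogonal to the lifts of $H_1,\dots,H_t$.*
4. *$\varphi$ is a $t$-design if and only if $X\mapsto\varphi(X^\perp)$ is.*

*Proof.* Double counting gives $\sum_{T\ge S}\psi(T)=0$ whenever $\dim S<i$. Any function $F$ on $\{0,\dots,i\}$ can be expanded as $F(e)=\sum_sc_s{e\brack s}$. Hence
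$$\sum_T\psi(T)F(\dim(T\cap X))=c_i\tilde\psi(X),\qquad c_i=\sum_s(-1)^sq^{\binom s2}{i\brack s}F(i-s).$$

For (1), the case $x<i$ is trivial. If $x>n-i$, take $F$ to be the indicator of $0$. The left side then vanishes, and $c_i\neq0$.

The first formula in (2) is double counting. For the second, take $F(i-s)={n-x-s\brack j-x-s}$, the number of $j$-spaces containing $X+T$. By Möbius inversion, $c_i$ counts the $(j-x)$-subspaces of an $(n-x)$-space that meet a fixed $i$-space trivially. This number is the stated coefficient.

For (3), consider the lifts of $H_0,\dots,H_{\min(j,n-j)}$ to level $j$. Suppose that $\sum_i\tilde\psi_i=0$ there, and take the least $i$ with $\psi_i\ne0$. Summing over the $j$-spaces through each $i$-space gives $\psi_i=0$ by (1) and (2), a contradiction. So lifting is injective and the sum is direct. Since $\dim H_i\ge{n\brack i}-{n\brack i-1}$, the lifts span all functions on level $j$.

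The orthogonal complement of the lifts with $i\ge1$ is therefore one-dimensional. It consists of the constants, by (2) with $X=0$. This proves (3) for $j\le t$. For $j>t$, apply that case to $\lambda(T)=\sum_{X\ge T}\varphi(X)$, using $\langle\lambda,\tilde\psi\rangle={j-i\brack t-i}\langle\varphi,\tilde\psi\rangle$.

For (4), let $i\le n/2$ and put $\psi'(T)=\tilde\psi(T^\perp)$. By (1) and (2), $\psi'\in H_i$, and its lift is $X\mapsto q^{i(x-i)}\tilde\psi(X^\perp)$. Now use (3). ∎

## 3. Proofs of Theorem 1 and Corollary 2

Put $h(Y)=f^*(Y^\perp)$. Möbius inversion gives
$$\sum_{Y\le X}f(Y)=\theta^{r\dim X-\rho^*(X)},\qquad\sum_{Y\ge X}h(Y)=\theta^{\rho^*(E)-\rho^*(X)}.\tag{1}$$
Let $N=n-2t$ and $w=\theta^r/q^t$. For $\psi\in H_t$ and $0\le k,l\le N$, set
$$a_k=q^{-tk}\langle f_{t+k},\tilde\psi\rangle,\qquad b_l=\theta^{rt-\rho^*(E)}\langle h_{t+l},\tilde\psi\rangle.$$
Multiply the identities (1) by $\tilde\psi(X)$, sum over $\dim X=t+x$, and compare. Lemma 5 yields
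$$\sum_{k\le x}{N-k\brack x-k}a_k=w^x\sum_{l\ge x}{l\brack x}b_l\qquad(0\le x\le N).\tag{2}$$

Both sides are invertible triangular transforms, so $a=0$ if and only if $b=0$. The same argument in degrees below $t$ shows that all levels of $M^*$ are $(t-1)$-designs. By Lemma 5,
$$A=\{t+k:a_k\ne0\text{ for some }\psi\},\qquad A^*=\{n-t-l:b_l\ne0\text{ for some }\psi\}.$$
This proves the first assertions of Theorem 1. Now fix $\psi$ with $b\ne0$.

**Part (a).** Let $e=\min A-t$. By (2), $\sum_l{l\brack x}b_l=0$ for $0\le x<e$. Now ${l\brack x}$ is a polynomial of degree $x$ in $q^l$, and the $q^l$ are distinct in $\mathbb F$. By Vandermonde's determinant, $b$ has at least $e+1$ nonzero entries.

**Part (b).** Gaussian inversion of (2) gives $a=Pb$, where
$$P_{kl}=\sum_{x\le k}(-1)^{k-x}q^{\binom{k-x}2}{N-x\brack k-x}{l\brack x}w^x.$$
We show that *every square submatrix of $P$ is nonsingular*. Then, if $b$ has $s$ nonzero entries, $a$ has at most $s-1$ zero entries. So $a$ and $b$ together have at least $N+2$ nonzero entries, as required.

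Put $\pi=wq^{1-N}=\theta^r/q^{n-t-1}$, and define
$$F_x(y)=\prod_{i=0}^{x-1}(y-q^{N-i}),\qquad G_x(z)=\prod_{i=0}^{x-1}(z-q^i),\qquad\varepsilon_x=\prod_{i=0}^{x-1}\frac1{(q^{N-i}-1)(q^{i+1}-1)}.$$
Substituting
$${N-x\brack k-x}={N\brack k}\prod_{i<x}\frac{q^{k-i}-1}{q^{N-i}-1},\qquad\binom{k-x}2=\binom k2-\sum_{i<x}(k-1-i)$$
gives
$$P_{kl}=(-1)^kq^{\binom k2}{N\brack k}\sum_{x=0}^N\varepsilon_x\pi^xF_x(q^{N-k})\,G_x(q^l).$$

Discard the nonzero row factors. By Cauchy–Binet, an $s\times s$ minor equals
$$\sum_{|J|=s}\Big(\prod_{x\in J}\varepsilon_x\pi^x\Big)\det\big(F_x(q^{N-k})\big)_{k,\,x\in J}\ \det\big(G_x(q^l)\big)_{l,\,x\in J}.$$
The polynomials $F_x,G_x$ are monic of degree $x$ with integer coefficients. Hence each determinant is an integer multiple of the Vandermonde determinant of its nodes, and equals it when $J=\{0,\dots,s-1\}$. Every other $J$ contributes a higher power of $\pi$.

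Each $\varepsilon_x$ is a unit of the local ring $\mathbb Z_{(p)}$. So the minor is a nonzero rational multiple of $\pi^{\binom s2}\Gamma(\pi)$, where $\Gamma$ is a polynomial over $\mathbb Z_{(p)}$ with unit constant term. Such a polynomial has finitely many roots, all algebraic, and none in $p\mathbb Z$. This proves (b). ∎

*Proof of Corollary 2.* If $\rho^*$ depends only on dimension up to dimension $u$, then $f_1,\dots,f_u$ are constant by (1).

By Lemma 5, a $t$-design is an $i$-design for $i\le t$. Apply Theorem 1 successively in degrees $i=1,\dots,\min(t,\lfloor n/2\rfloor)$. If $A\ne\emptyset$ in degree $i$, then $\min A\ge u+1$, so $|A^*|\ge u+2-i$. But the hypothesis gives $|A^*|\le(u+1-t)+(t-i)$, a contradiction. Since $H_i=0$ for $i>n/2$, this completes the proof. ∎

To recover Theorem 0, take $u=d_M-1$. For each vanishing sum, its hypothesis 3 says that $h_{n-j}$ is a $t$-design with $\lambda=0$. Hence $f_j^*$ is a $t$-design by Lemma 5(4).

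**Remark 6 (sharpness).** Let $\mathcal B$ be a set of $k$-spaces, $t\le k\le n-t$, that is a $(t-1)$-design but not a $t$-design. Such sets always exist for $t=1$. For every $t$ they exist for infinitely many $n$, by [KSS]. Take $r=2$, $\theta\ne1$ and
$$\rho^*(X)=2\min(\dim X,k)-1_{\mathcal B}(X).$$
This is a polymatroid: for incomparable $X,Y$ with $\dim X=k$, the first term satisfies the submodular inequality with slack at least 2.

Pairing (1) with harmonic functions of degree below $t$ shows that all levels are $(t-1)$-designs. Also by (1), $k\in A\subseteq[k,n-t]$ and $A^*\subseteq[n-k,n-t]$. So both bounds of Theorem 1 are attained.

The exponent $n-t$ in (b) cannot be lowered in general. A one-dimensional code of $3\times1$ matrices, with $t=1$ and $\theta=q$, has $A=A^*=\{1\}$.

**Remark 7 (the field).** Theorem 0 fails over $\mathbb F_3$ for $q=2$, $n=7$, $r=t=1$, $\theta=-1$. Fix a 4-space $Z$. Let $\rho^*(X)$ be $\min(\dim X,2)$ for $X\le Z$, and $\min(\dim X,3)$ otherwise.

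By (1), $h$ equals 1 on $Z$ and on the 2632 two-spaces not contained in $Z$. It vanishes on all other proper nonzero subspaces, because each 1-space lies in 57 or 63 of these. So the hypotheses hold with $d_M=3$. But $f_3$ is the indicator of the 3-spaces of $Z$, and a 1-space lies in 7 or 0 of them.

## 4. Proof of Theorem 3

Let $\nu=\lfloor n/2\rfloor$ and $1\le u\le\nu$. Let $m$ be the odd one of $n$ and $n-1$, and put $K=\mathbb F_{q^m}$. Write $\operatorname{Tr}:K\to\mathbb F_q$ and $\operatorname{tr}:\mathbb F_q\to\mathbb F_p$ for the traces, and $x*_iy=xy^{q^i}-x^{q^i}y$. We define additive groups $D_u\le\mathcal A$ of bilinear forms on $E$.

**Odd $n$.** Let $E=K$, and let $\mathcal A$ consist of all alternating forms. Let $D_u$ consist of the forms
$$B(x,y)=\sum_{i=1}^u\operatorname{Tr}\big(c_i(x*_iy)\big),\qquad c_i\in K.$$

**Even $n$ and even $q$.** Let $E=K\oplus\mathbb F_q$. For a symmetric bilinear form $S$ on $K$, the map $\delta(x)=\sqrt{S(x,x)}$ is linear. Put
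$$B_S\big((x,\xi),(y,\eta)\big)=S(x,y)+\xi\delta(y)+\eta\delta(x).$$
The map $S\mapsto B_S$ is additive and injective. Let $\mathcal A$ be its image. Let $D_u$ consist of the $B_S$ with
$$S(x,y)=\operatorname{Tr}\Big(c_0^2xy+\sum_{i=1}^{u-1}c_i(x*_iy)\Big),\qquad c_i\in K,$$
for which $\delta(x)=\operatorname{Tr}(c_0x)$.

The form $B_S+\delta(x)\delta(y)$ is alternating. It has the same radical as $B_S$, since pairing with $(0,1)$ forces $\delta(x)=0$ on either radical. It determines $\delta$, and hence $S$. By counting, we obtain a radical-preserving bijection from $\mathcal A$ to the alternating forms on $E$.

For a subgroup $D\le\mathcal A$, write $D(X)=\{B\in D:X\le\operatorname{rad}B\}$. In both cases all radicals have dimension congruent to $n$ modulo 2. If $\dim X=j$, then $|\mathcal A:\mathcal A(X)|=q^{\binom n2-\binom{n-j}2}$.

**Lemma 8.**

1. *If the $c_i$ are not all zero, the radical has dimension less than $2u$. In particular, $|D_u|=q^{mu}$.*
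2. *If $j=\dim X\le u$, then $|D_u:D_u(X)|=q^{\binom n2-\binom{n-j}2}$.*

*Proof.* (1) For odd $n$, the radical is the kernel of $\sum_i\big((c_ix)^{q^{-i}}-c_ix^{q^i}\big)$. The $q^u$-th power of this expression is a nonzero polynomial of degree at most $q^{2u}$. So the radical has dimension at most $2u$, and parity excludes equality. For even $n$, the same argument bounds the part of the radical with $\xi=0$ by dimension $2u-2$.

(2) It suffices to show that $D_u+\mathcal A(X)=\mathcal A$. Let $\chi:\mathcal A\to\mathbb F_p$ be additive and vanish on both summands. We show that $\chi=0$.

Take a basis $v_1,\dots,v_j$ of $X$. Since $\chi$ factors through $B\mapsto(B(v_l,\cdot))_l$, there are $v'_l\in E$ with
$$\chi(B)=\operatorname{tr}\sum_{l=1}^jB(v_l,v_l').$$
Let $x_l,y_l$ be the $K$-components of $v_l,v_l'$. In the exterior square of $K$ over $\mathbb F_q$, write
$$\sum_{l\le j}x_l\wedge y_l=\sum_{l\le s}x_l'\wedge y_l',$$
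where $s\le j$ and the $2s$ elements $x'_l,y'_l$ are linearly independent.

Let $w_i\in K^{2s}$ be the coordinatewise $q^i$-th power of $(x_1',y_1',\dots,x_s',y_s')$. By Moore's determinant, any $2s$ consecutive $w_i$ form a basis. For the standard symplectic form $\beta$ on $K^{2s}$ we have $\beta(w_0,w_i)=\sum_lx_l'*_iy_l'$. Moreover,
$$\text{if }s\ge1,\text{ then }\beta(w_0,w_i)\ne0\text{ for some }1\le i\le s.\tag{3}$$
Otherwise, applying Frobenius, $w_0$ would be orthogonal to the whole basis $w_{1-s},\dots,w_s$.

For odd $n$, vanishing on $D_u$ gives $\beta(w_0,w_i)=0$ for $1\le i\le u$. By (3), $s=0$, and so $\chi=0$.

For even $n$, write $v_l=(x_l,\xi_l)$ and $v_l'=(y_l,\eta_l)$, and put $z=\sum_l(\xi_ly_l+\eta_lx_l)$. Since $\operatorname{tr}\delta(z)=\operatorname{tr}(\delta(z)^2)$,
$$\chi(B_S)=\operatorname{tr}\Big(\sum_{l\le j}S(x_l,y_l)+S(z,z)\Big)=\operatorname{tr}\Big(\sum_{l\le s}S(x'_l,y'_l)+S(z',z')\Big)$$
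for some $z'$ independent of $S$. The second equality holds because the kernel of $\operatorname{Sym}^2K\to\bigwedge^2K$ consists of squares. Vanishing on $D_u$ now gives
$$\sum_lx_l'y_l'+z'^2=0,\qquad\beta(w_0,w_i)=0\quad(1\le i<u).$$

If $s=0$, then $z'=0$ and $\chi=0$. Otherwise (3) forces $s=j=u$. The original $x_l,y_l$ are then independent, and we may drop the primes. Consider the quadratic form
$$\sum_lX_lY_l+\Big(\sum_l(\xi_lY_l+\eta_lX_l)\Big)^2$$
on $K^{2u}$. It has coefficients in $\mathbb F_q$, has polar form $\beta$, and vanishes at every $w_i$. So $W_i=\langle w_i,\dots,w_{i+u-1}\rangle$ is totally singular of dimension $u$, and $\dim(W_i\cap W_{i+1})=u-1$.

The totally singular $u$-spaces of a nondegenerate quadratic $2u$-space fall into two classes. Two of them lie in the same class exactly when their intersection has even codimension in each. Thus the classes of the $W_i$ alternate. But $W_m=W_0$ and $m$ is odd, a contradiction. ∎

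**The design property.** Put $u=\kappa+1$ and $\rho^*(X)=\log_p|D_u:D_u(X)|$. We have $D_u(X+Y)=D_u(X)\cap D_u(Y)$ and $D_u(X\cap Y)\supseteq D_u(X)+D_u(Y)$. So $\rho^*$ is a $(q,r)$-polymatroid with $p^r=q^n$. Let $M$ be its dual, and take $\theta=p\in\mathbb Q$. By (1), $h(Y)$ is the number of forms in $D_u$ with radical $Y$.

By Lemma 8(2), $\rho^*$ depends only on dimension up to dimension $u$. The possible radical dimensions in $[t,n-1]$ are:

- $3,5,\dots,2u-1$, for odd $n$ and $t=2$;
- $4,6,\dots,2u-2$, for even $n$ and $t=3$.

In both cases there are $u+1-t$ of them. By Corollary 2 and Lemma 5(4), the radicals of each fixed dimension form a $t$-design.

**The index.** Write $\dim\operatorname{rad}B=2b(B)+n-2\nu$ and $k=2\kappa+n-2\nu$. For $j\le\kappa$, Lemma 8(2) shows that ${\dim\operatorname{rad}B\brack j}$ has the same average over $D_\kappa$ as over $D_{\kappa+1}$. Hence so does every polynomial of degree at most $\kappa$ in $q^{2b(B)}$, and in particular ${b(B)\brack\kappa}_{q^2}$.

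Let $L$ be the number of forms in $D_{\kappa+1}$ with a $k$-dimensional radical. By Lemma 8(1), the equality of averages reads
$$q^{-m\kappa}{\nu\brack\kappa}_{q^2}=q^{-m(\kappa+1)}\Big({\nu\brack\kappa}_{q^2}+L\Big).$$
So $L=(q^m-1){\nu\brack\kappa}_{q^2}$, and the index is $L{k\brack t}/{n\brack t}$. For even $n$ this is the value in (b). For odd $n$, take one form from each class of $q-1$ scalar multiples to obtain (a). ∎

These designs are nontrivial for $k\le n-4$. Indeed, the bound ${x\brack y}_{q^2}<2q^{2y(x-y)}$ gives $\lambda<q^{(k-t)(n-k)}\le{n-t\brack k-t}$, so some $k$-spaces are not blocks.

Theorem 0 does not apply to $M$ with $t\geq 2$. The ranks $\rho^*$ of 1-spaces and 2-spaces are in the ratio $(n-1):(2n-3)$, so $d_M\le2$ for every admissible choice of $r$.

## 5. Proof of Theorem 4

**Lemma 9** (cf. [ZPSS]). *Let $\Omega=\overline{\mathbb F}_q$ and $s\ge2$. Let $U$ be a finite $\mathbb F_q$-subspace spanning $\Omega^2$ that meets every one-dimensional $\Omega$-subspace in dimension $0$ or $s$. Then $U$ is an $\mathbb F_{q^s}$-subspace.*

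*Proof.* Let $N=\dim U$. Exactly $R=(q^N-1)/(q^s-1)$ one-dimensional $\Omega$-subspaces meet $U$ nontrivially, so $s\mid N$.

Let $H=\operatorname{Hom}_{\mathbb F_q}(U,\Omega)$, with the semilinear bijection $\sigma\phi=\phi^q$. Let $\Lambda\le H$ be the 2-space of restrictions of $\Omega$-linear functionals. Up to scalars, exactly $R$ nonzero elements of $\Lambda$ are non-injective. For injective $\phi$, the maps $\phi,\sigma\phi,\dots,\sigma^{N-1}\phi$ form a basis of $H$.

For $I\subseteq[0,N-1]$, put $\Lambda_I=\sum_{i\in I}\sigma^i\Lambda$, so that $\dim\Lambda_I\ge|I|$. Call $I$ *tight* if equality holds. By submodularity of dimension, intersections of tight sets are tight.

*Step 1: if $\phi\in\Lambda$ is injective, then $\Lambda\le\langle\phi,\dots,\sigma^{N-s}\phi\rangle$.*

For a $j$-dimensional $\mathbb F_q$-subspace $S\le\Omega$, the sum $\sum_{x\in S}x^a$ is zero for $0<a<q^j-1$ and nonzero for $a=q^j-1$. To see this, expand at infinity the logarithmic derivative of $\prod_{x\in S}(Z-x)$, whose derivative is a nonzero constant.

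Write $0\neq\chi\in\Lambda$ as $\sum_{i\le e}c_i\sigma^i\phi$, with $c_e\ne0$ and $e<N$. Then
$$\sum_{v\in U}\chi(v)\phi(v)^{q^N-1-q^e}\ne0.$$
On each of the $R$ intersections $S$, the map $\chi$ is a multiple of $\phi$. So $S$ contributes a multiple of $\big(\sum_{x\in\phi(S)}x^{q^{N-e}-1}\big)^{q^e}$, which vanishes if $N-e<s$. Hence $e\le N-s$.

*Step 2: some nonempty $I\subseteq[0,N-s]$ is tight.*

Let $\phi_0,\phi_1$ be a basis of $\Lambda$. By Step 1,
$$\phi_0\wedge\phi_1\wedge\bigwedge_{i=1}^{N-s}(\sigma^i\phi_0+y^{q^i}\sigma^i\phi_1)=0$$
for almost all $y\in\Omega$. The terms of the expansion have distinct degrees in $y$, so all of them vanish. Thus the family $\Lambda,\Lambda,\sigma\Lambda,\dots,\sigma^{N-s}\Lambda$ has no linearly independent system of representatives. By Rado's theorem, some subfamily spans a space of dimension less than its size. Its set of exponents is tight.

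*Step 3: conclusion.*

Choose such an $I$ of least size, translated so that $\min I=0$, and put $W=\Lambda_I$. Singletons are not tight, so $|I|\ge2$. For $0<j<s$, the set $I\cap(I+j)$ is tight and smaller than $I$, hence empty. Therefore $\sum_{i\in I}q^i\le R$, with equality only for $I=\{0,s,\dots,N-s\}$.

The determinant of $(\sigma^i\phi)_{i\in I}$ in $W$ is a nonzero binary form of degree $\sum_{i\in I}q^i$ in $\phi\in\Lambda$. It vanishes at each non-injective $\phi$, since otherwise all of $W\supseteq\Lambda$ would vanish on $\ker\phi$. It thus has $R$ projective zeros, which forces $I=\{0,s,\dots,N-s\}$. Consequently
$$H=W\oplus\sigma W\oplus\dots\oplus\sigma^{s-1}W.$$
The set $I\setminus\{0\}$ is not tight, so $W=\Lambda_{I\setminus\{0\}}\subseteq\sigma^sW$. Hence $\sigma^sW=W$.

For $\omega\in\mathbb F_{q^s}$, the operator acting as $\omega^{q^j}$ on $\sigma^jW$ commutes with $\sigma$. It preserves the fixed space $\operatorname{Hom}(U,\mathbb F_q)$, so it is the transpose of an $\mathbb F_q$-linear map $\alpha:U\to U$. For $\phi\in\Lambda$ and $v\in U$ we get $\phi(\alpha v)=\omega\phi(v)$. Thus $\omega v=\alpha v\in U$. ∎

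*Proof of Theorem 4.* Suppose that $C$ is not MRD. Put $K=\mathbb F_{q^m}$ and $D=C^\perp$. Expanded in dual bases, $C$ and $D$ are dual matrix codes. View $D$ as a space of $\mathbb F_q$-linear maps $V\to W$, where $\dim V=e=\min(m,n)$ and $\dim W=\max(m,n)$. Let $D(X)$ be the subcode vanishing on $X$.

Since $C$ has distance $d$, the restriction $D\to\operatorname{Hom}(X,W)$ is onto whenever $\dim X<d$. Fewer than $|W|$ subspaces cover a given $X$, so a union bound gives:

(∗) If $|D(X):D(Y)|\ge|W|$ for every $Y$ covering $X$, then some word has kernel exactly $X$.

Hence $e,e-1,\dots,e-d+2$ are weights of $D$. As $C$ is not MRD, $|D|>|W|^{d-1}$. So $D(X)\ne0$ for each $(d-1)$-space $X$, and $D$ also has a nonzero weight at most $e-d+1$.

If $m<n$, at most $t-1$ of these $d$ weights exceed $n-t$, contrary to the hypothesis. So $m\ge n$. We take $V=\mathbb F_q^n$ and $W=K$, and then each $D(X)$ is $K$-linear. The hypothesis leaves room for only one nonzero weight at most $n-d+1$. Thus all kernels of nonzero words that have dimension at least $d-1$ have the same dimension $k$.

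Suppose that $\dim X=d-1$ and $\dim_KD(X)\ge2$. Let $X'$ be the common kernel of $D(X)$. By (∗), some word has kernel exactly $X'$. For $Y$ covering $X'$, the nonzero space $D(Y)$ contains words with larger kernel, a contradiction. Hence $\dim_KD=d$. A word of rank $d$ in $C$ gives a $d$-space $X$ for which restriction is not onto. Then $D(X)\neq0$, so $k\ge d$.

Since $d\ge3$, we can fix a $(d-3)$-space $X_0$. A $K$-basis of $D(X_0)$ embeds $V/X_0$ as an $\mathbb F_q$-subspace $U$ spanning $K^3$. Any two $\mathbb F_q$-independent vectors $v_1,v_2\in U$ span a two-dimensional $K$-space $\Pi$, and $\dim(U\cap\Pi)=s+1$, where $s=k-d+2\ge2$.

By Lemma 9, the image of $U$ in $K^3/Kv_1$ is $\mathbb F_{q^s}$-linear. So the image of $U\cap\Pi$ in $\Pi/Kv_1$ is $\mathbb F_{q^s}v_2$. Exchanging $v_1$ and $v_2$ gives
$$U\cap\Pi\subseteq\mathbb F_{q^s}v_1+\mathbb F_{q^s}v_2.$$
The left side contains $q^s+q^{s-1}+\dots+1$ vectors that are pairwise non-proportional over $K$. The right side contains at most $q^s+1$. This contradicts $s\ge2$. ∎
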